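\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\Var}{Var}
\def\TV{\mathrm{TV}}
\def\MT{T_{\rm mix}}
\def\CT{T_{\rm cov}}
\def\HT{T_{\rm hit}}
\def\RT{T_{\rm rel}}
\def\PT{T^{\otimes}}
\def\Hel{\mathcal H}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Cutoff for lamplighter chains with arbitrary lamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total variation cutoff for the lamplighter chain over an arbitrary
finite weighted graph, whose lamps are arbitrary lazy reversible Markov
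chains. Under the product condition, the distance to equilibrium stays near
one up to a threshold. After it, the distance agrees, to first order in time,
with that of the product chain in which each lamp runs on a deterministic
clock. This reduces the cutoff problem for wreath products, posed by
Komj\'athy and Peres, to the one for independent lamps. Over regular graphs
the product condition implies pre-cutoff with the optimal ratio two, and it
implies cutoff if the lamps are conjugacy invariant walks on any finite
groups. Over strongly recurrent fractals we find how slow the lamps must be
for cutoff to appear.
\end{abstract}

\section{Introduction}

The convergence of a finite Markov chain $Y=\{Y_t\}_{t\ge0}$ to its invariant
law $\pi^*$ is commonly described by its worst case total variation distance
and the associated mixing times,
\[
d(t):=\max_{y}\|\bP_y(Y_{\lfloor t\rfloor}\in\cdot)-\pi^*\|_{\TV},\qquad
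\MT(\epsilon):=\min\{t\in\mathbb N_0\mid d(t)\le\epsilon\},\qquad
\MT:=\MT(\tfrac14).
\]
A sequence of chains has \emph{cutoff} if
$\MT(\epsilon)/\MT(1-\epsilon)\to1$ for each $\epsilon\in(0,\frac12)$. It has
\emph{pre-cutoff} if the upper limit of this ratio is bounded uniformly in
$\epsilon$. For reversible chains whose relaxation time $\RT$ diverges, both
require Peres' \emph{product condition}
\begin{equation}\label{eq:PC}
\RT=o(\MT)
\end{equation}
(see \cite[Chapter 18]{LPW}). This condition is not sufficient in general,
and much effort has gone into finding large classes of chains for which it
is. These include birth and death chains \cite{DLuP}, chains on trees
\cite{BHP} and, very recently, abelian Cayley graphs of at most logarithmic
degree \cite{BHS} (see also \cite{HHS} for nilpotent groups).

In a lamplighter chain, each vertex of a graph $G$ carries a lamp, which is
itself a Markov chain, and one move is made of the following parts.

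\smallskip\noindent
(a). The lamp at the position of the walker makes one step.

\smallskip\noindent
(b). The walker makes one step of the lazy random walk on $G$.

\smallskip\noindent
(c). The lamp at the new position makes one step.

\medskip
The earlier work on cutoff deals mostly with two-state lamps which are
refreshed at each visit. H\"aggstr\"om and Jonasson \cite{HJ} found cutoff
over complete graphs and none over cycles. Peres and Revelle \cite{PR}
related $\RT$ to the maximal hitting time $\HT$ of $G$ and $\MT$ to its
expected cover time $\CT$, and proved cutoff over two-dimensional tori.
Cutoff was later proved over uniformly locally transient graphs \cite{MP} and
over thin tori \cite{DDMP}. For fractal graphs, Dembo, Kumagai and Nakamura
\cite{DKN} showed that it holds if the spectral dimension exceeds two and
fails if it is less than two. Each of these proofs of cutoff locates the
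threshold, by a study of the unvisited set that is specific to the graphs at
hand.

For a general lamp chain $H$ and a regular graph $G$, Komj\'athy and Peres
\cite{KP} estimated $\RT$ and $\MT$ for the wreath product $H\wr G$, and
asked which properties of $G$ and $H$ produce cutoff \cite[Section 6]{KP}.
Two features are new here. First, the lamps now record the whole field of
local times of the walker, and their law is a mixture over this field.
Second, the lamps can destroy cutoff by themselves: Lacoin \cite{Lac}
constructed chains $H_n$ for which $n$ independent copies of $H_n$ satisfy
\eqref{eq:PC} and have no cutoff. Such products are much simpler than wreath
products, since their Hellinger distance factorizes (see \cite{CK,Lac}).

\medskip
We show that the obstruction found by Lacoin is the only one. Our main result
(Theorem \ref{Thm:Main}) holds for every weighted graph and all lazy
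reversible lamps. It says that at times much larger than $\RT$, up to an
arbitrarily small relative change of time,
\begin{itemize}
\item either the lamplighter chain is at distance $1-o(1)$ from equilibrium,
\item or it is as far from equilibrium as the product chain in which each
lamp makes its \emph{expected} number of steps.
\end{itemize}

\subsection{Framework and main results}

Let $(G,\mu)$ be a finite connected weighted graph with vertex set $V$. Let
$X$ be the lazy random walk on it, with transition matrix $P$ and invariant
law $\pi=(\pi_x)$. With $\tau_y$ the hitting time of $y$, set
\[
\HT:=\max_{x,y}E_x[\tau_y],\qquad \tau_{\rm cov}:=\max_y\tau_y,\qquad
\CT:=\max_xE_x[\tau_{\rm cov}].
\]
To each $x\in V$ we attach an irreducible reversible transition matrix $Q_x$
on a finite set $H_x$ with at least two points. We assume that it is lazy,
that is, $Q_x(h,h)\ge\frac12$ for all $h$. Its invariant law is $\rho_x$ and
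its second largest eigenvalue is $\lambda_x\in[0,1)$. The lamplighter chain
$Y$ moves on $(\prod_xH_x)\times V$ by (a)--(c) above. It is reversible for
$\pi^*:=\rho\otimes\pi$, where $\rho:=\bigotimes_x\rho_x$. From now on
$d(\cdot)$, $\MT$ and $\RT$ refer to $Y$.

Let $\xi_x=(\xi_x(k))_{k\ge0}$, $x\in V$, be trajectories of the chains
$Q_x$, independent of each other and of $X$. For $a\in\mathbb N_0^V$ write
$\xi(a):=(\xi_x(a_x))_{x\in V}$. With $e_x$ the unit vectors of
$\mathbb N_0^V$, we have
\[
Y_t=(\xi(\ell(t)),X_t),\qquad
\ell(t):=\sum_{s=0}^{t-1}(e_{X_s}+e_{X_{s+1}}).
\]
We call $\ell_x(t)$ the \emph{clock} at $x$. The symbols $P_x,E_x$ refer to
the walk alone, and $\bP,\bE$ to the pair $(X,\xi)$. The \emph{product chain}
uses instead the deterministic clocks $s_x(t):=\lfloor2\pi_xt\rfloor$. Its
distance from equilibrium is
\[
d^\otimes(t):=\max_{\sigma\in\prod_xH_x}
\Big\|\bigotimes_{x\in V}Q_x^{s_x(t)}(\sigma_x,\cdot)-\rho\Big\|_{\TV},
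\]
and $\PT(\epsilon)$, $\PT:=\PT(\frac14)$ are its mixing times. The last
parameter we need is
\[
\Theta:=\HT+\max_{x\in V}\frac1{\pi_x(1-\lambda_x)}.
\]
All these objects, the lamps included, depend on an index $N$ which we
usually suppress. Limits are taken as $N\to\infty$, and we assume only that
$n:=\sharp V\to\infty$.

\begin{Theorem}\label{Thm:Main}
Suppose that $t=t_N$ satisfies $t/\Theta\to\infty$, and fix $\delta>0$.

\smallskip\noindent
(a) We have $d(t)\ge d^\otimes((1+\delta)t)-o(1)$.

\smallskip\noindent
(b) If $\limsup d(t)<1$, then $d((1+\delta)t)\le d^\otimes(t)+o(1)$.
\end{Theorem}

In particular, suppose that $d(ut)$ and $d^\otimes(ut)$ converge to profiles
$D(u)$ and $D^\otimes(u)$, as they always do along a subsequence. Then for
some $u_c\in[0,\infty]$ and all continuity points $u>0$ of both profiles,
\begin{equation}\label{eq:profile}
D(u)=1\quad\text{if }u<u_c,\qquad\qquad D(u)=D^\otimes(u)\quad\text{if }u>u_c.
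\end{equation}
This leads to the following criterion for cutoff.

\begin{Theorem}\label{Thm:Cutoff}
(a) We have $\Theta/4\le\RT\le4\Theta$, and the product condition
\eqref{eq:PC} is equivalent to
\begin{equation}\label{eq:PC2}
\Theta=o(\CT+\PT).
\end{equation}
(b) The lamplighter chains have cutoff if and only if \eqref{eq:PC2} holds
and
\[
\limsup\PT(\epsilon)/\MT(1-\epsilon)\le1,\qquad\forall\epsilon\in(0,\tfrac12).
\]
(c) If the product chains have cutoff, or if $\PT=o(\CT)$, then the
lamplighter chains have cutoff if and only if \eqref{eq:PC2} holds.
\end{Theorem}

Section \ref{Sec:Ex} applies these theorems to regular and to fractal graphs,
and Section \ref{Sec:Pre} collects the facts we need about the walker and the
lamps. The proof of Theorem \ref{Thm:Main} rests on two propositions. The
first, proved in Section \ref{Sec:Rand}, says that randomizing the running
time of a lamp cannot bring it much closer to equilibrium, even when all
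distances involved are very small. For a lazy reversible chain $Q$ with
invariant law $\rho$ and second eigenvalue $\lambda$, and for a density $f$
with respect to $\rho$, let $\Hel(f):=\rho((\sqrt f-1)^2)$ be the squared
Hellinger distance.

\begin{Proposition}\label{Prop:Rand}
For each $\eta\in(0,1)$ there is $C_\eta<\infty$ with the following property.
Let $f_j$ be the density of $Q^j(h,\cdot)$, for some fixed $h$. Let $w$ be a
finitely supported law on $\mathbb N_0$ with $w([0,s])\ge\frac12$, and set
$q:=\Hel(\sum_jw_jf_j)$. Then
\[
\Hel(f_{s+k})\le C_\eta\,(q+q^{1-\eta}\lambda^{2k}),\qquad\forall k\ge0.
\]
\end{Proposition}

The second, proved in Section \ref{Sec:Loc}, removes the randomness of the
walker. Let $\Omega$ be the space of all families $\xi$ of lamp trajectories,
and let $\theta^a$ shift each $\xi_x$ by $a_x$ steps. Let $\bP_\rho$ be the
stationary law on $\Omega$, which every $\theta^a$ preserves. The proposition
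turns a test that succeeds for a small fraction of the walks into one that
succeeds, slightly earlier, for most of them.

\begin{Proposition}\label{Prop:Blow}
For $\epsilon\in(0,1)$ and $\delta\in(0,\frac14)$ there is
$A=A(\epsilon,\delta)<\infty$ with the following property. Let $t\ge A\HT$ be
an integer, $I:=\mathbb Z\cap[(1-\delta)t,t]$ and
$t_1:=\lfloor(1-3\delta)t\rfloor$. For a $[0,1]$-valued function $\varphi$ on
the state space of $Y$, set
\[
\bar\varphi(\xi,x):=\frac1{\sharp I}\sum_{s\in I}
E_x\big[\varphi(\xi(\ell(s)),X_s)\big].
\]
Then there is $\Psi:\Omega\times V\to[0,1]$ with
$\int\Psi\,d(\bP_\rho\otimes\pi)\le A\|\varphi\|_{L^2(\pi^*)}$, such that for
every $\xi\in\Omega$ and $x\in V$,
\[
\bar\varphi(\xi,x)\ge\epsilon\qquad\Longrightarrow\qquad
E_x\big[\Psi(\theta^{\ell(t_1)}\xi,X_{t_1})\big]\ge1-\epsilon.
\]
\end{Proposition}

This is an analog, for local times, of the blowing-up lemma of \cite{AGK}.
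Its closest ancestor is the theorem of Aldous \cite{Ald} that
$\tau_{\rm cov}$ concentrates when $\HT=o(\CT)$. From there we take the idea
that relocating the walker costs only a hitting time. However, we assume no
monotonicity in the local times. We pay for the relocations through a maximal
inequality over the position of the walker.

Theorems \ref{Thm:Main} and \ref{Thm:Cutoff} are proved in Section
\ref{Sec:Mix}. There we follow \cite{BHP} in the use of Starr's maximal
inequality and of the spectral gap, and \cite{CK,Lac} in the use of the
Hellinger distance for products.

\begin{Remark}
Our proof does not compute the threshold $u_c$ of \eqref{eq:profile}, which
depends on the fine geometry of $G$ (see \cite{DDMP}). In particular, we
prove cutoff over fractals of spectral dimension two, but do not address the
prediction of \cite{DKN} that for two-state lamps it occurs at $\CT$.
\end{Remark}

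\section{Cutoff over regular and fractal graphs}\label{Sec:Ex}

We start with the setting of \cite{KP}. The corollaries of this section are
proved in Section \ref{Subsec:Ex}.

\begin{Corollary}\label{Cor:Reg}
Suppose that $\pi$ is uniform and that all vertices carry the same lamp chain
$Q=Q^{(N)}$. Let $t_H$ be the total variation mixing time of $Q$ at precision
$1/n$, and consider the condition
\begin{equation}\label{eq:reg}
\HT=o(\CT+n\,t_H).
\end{equation}
(a) There is pre-cutoff if and only if \eqref{eq:reg} holds. In that case
$\limsup\MT(\epsilon)/\MT(1-\epsilon)\le2$ for all $\epsilon\in(0,\frac12)$.

\smallskip\noindent
(b) If $Q$ is a random walk on a finite group whose step law is invariant
under conjugation, then there is cutoff if and only if \eqref{eq:reg} holds.
\end{Corollary}

Part (b) puts no restriction on the group, on its size or on the weights of
the generators. The constant in part (a) is optimal over every sequence of
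regular graphs.

\begin{Example}[Lacoin's lamps]
Let $\mathcal L_n$ be the generator of the chain in \cite[Section 3]{Lac}. On
a suitable time scale, the distance from equilibrium of $n$ independent
copies converges to $1$ on $(0,1)$, to $1-e^{-1}$ on $(1,2)$ and to $0$ on
$(2,\infty)$. Take $Q=I+\epsilon_N\mathcal L_n$ with $\epsilon_N\to0$ fast
enough. Then $d^\otimes$ has this profile, on a time scale much larger than
$\Theta$. By the ergodic theorem, all clocks are simultaneously
$(1+o(1))s_x(t)$ on that scale, so $d((1+\delta)t)\le d^\otimes(t)+o(1)$. In
view of Theorem \ref{Thm:Main}(a), $d$ has the same profile. Hence
$\MT(\epsilon)/\MT(1-\epsilon)\to2$ for $\epsilon<e^{-1}$.
\end{Example}

Many lamps relax at their spectral rate from the start. With
$p_x(s):=\max_h\Hel(Q_x^s(h,\cdot)/\rho_x)$, this means that for some
$C_0<\infty$,
\begin{equation}\label{eq:tame}
p_x(s)\le C_0\lambda_x^{2s},\qquad\forall s\ge0,\ x\in V,\ N\ge1.
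\end{equation}
Any fixed lamp chain satisfies \eqref{eq:tame}, with $C_0=1/\min_h\rho_x(h)$.
So do the lazy walks on all cycles $\mathbb Z_q$, with $C_0=4$, because for
them $p_x(s)\le2\wedge2\sum_{j\ge1}\lambda_x^{2sj^2}$.

\begin{Corollary}\label{Cor:Tame}
Under \eqref{eq:tame}, the lamplighter chains over arbitrary weighted graphs
have cutoff if and only if \eqref{eq:PC2} holds.
\end{Corollary}

For refreshed two-state lamps, \eqref{eq:PC2} reads $\HT=o(\CT)$. We turn to
the graphs of \cite[Assumptions 1.1, 1.2]{DKN}. They have uniformly elliptic
weights, bounded degrees and volume growth exponent $d_f$, and they satisfy a
uniform parabolic Harnack inequality with walk dimension $d_w$. Sierpinski
gaskets and carpets are examples. Let $R$ denote the diameter of $G$.

\begin{Corollary}\label{Cor:Frac}
Suppose that the graphs satisfy \cite[Assumptions 1.1, 1.2]{DKN}. Let all
vertices carry the same lamp chain, which satisfies \eqref{eq:tame} and has
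relaxation time $r=1/(1-\lambda)$.

\smallskip\noindent
(a) If $d_f<d_w$, there is cutoff if and only if
$r\log R/R^{d_w-d_f}\to\infty$.

\smallskip\noindent
(b) If $d_f\ge d_w$, there is cutoff.
\end{Corollary}

\begin{Example}[Sierpinski gasket]
The level $N$ gasket graph has $R^{d_w-d_f}\asymp(5/3)^N$, and the cycle
$\mathbb Z_q$ has $r\asymp q^2$. Thus the chains on
$\mathbb Z_{q_N}\wr G^{(N)}$ have cutoff exactly when
$Nq_N^2(3/5)^N\to\infty$.
\end{Example}

\section{The walker and the lamps at times $t\gg\Theta$}\label{Sec:Pre}

\subsection{The walker}

Let $\cE(v):=\langle v,(I-P)v\rangle_\pi$. The commute time identity
\cite[Proposition 10.6]{LPW} and the formula for mean return times give, for
all $v:V\to\mathbb R$ and $x,y\in V$,
\begin{equation}\label{eq:comm}
(v(x)-v(y))^2\le2\HT\,\cE(v),\qquad\qquad 1/\pi_x\le1+\HT\le2\HT.
\end{equation}

\begin{Lemma}\label{Lem:LLN}
Let $L_x(t):=\sum_{s<t}1_{\{X_s=x\}}$. For all $x,z\in V$ and
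$t\in\mathbb N$,
\[
|E_zL_x(t)-\pi_xt|\le\pi_x\HT,\qquad
E_z\big[(L_x(t)-\pi_xt)^2\big]\le4\pi_x^2\HT(t+\HT).
\]
In particular, as $t/\HT\to\infty$, both $L_x(t)/(\pi_xt)$ and
$\ell_x(t)/s_x(t)$ tend to one in probability, uniformly in $x$, $z$ and the
graph.
\end{Lemma}

\begin{proof}
The function $v(y):=\pi_xE_y[\tau_x]$ takes values in $[0,\pi_x\HT]$ and
solves $Pv-v=1_x-\pi_x$. Hence $L_x(t)-\pi_xt=v(X_t)-v(X_0)-M_t$, where
$M_t:=\sum_{s<t}(v(X_{s+1})-Pv(X_s))$ is a martingale. Since $v-Pv\le\pi_x$,
\[
E_z[M_t^2]=E_z\Big[v(X_t)^2-v(X_0)^2+\sum_{s<t}\big(v^2-(Pv)^2\big)(X_s)\Big]
\le\pi_x^2\HT^2+2\pi_x^2\HT\,t.
\]
This gives both bounds. For the last claim use \eqref{eq:comm} and
$|\ell_x(t)-2L_x(t)|\le1$.
\end{proof}

For regular graphs and identical lamps, the next lemma is
\cite[Theorem 1.3]{KP}, up to the constants.

\begin{Lemma}\label{Lem:Rel}
The spectrum of $Y$ lies in $[0,1]$, and $\Theta/4\le\RT\le4\Theta$.
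\end{Lemma}

\begin{proof}
Take eigenfunctions $\psi_x$ of $Q_x$ with eigenvalues $\kappa_x\in[0,1]$. On
the functions $(\sigma,y)\mapsto v(y)\prod_x\psi_x(\sigma_x)$, the transition
operator of $Y$ acts as $v\mapsto DPDv$, where $D:={\rm diag}(\kappa_x)$.
These operators are positive semi-definite, and their entries increase with
$D$. So $1/\RT$ is the smallest among the spectral gap of $P$ and the numbers
$1-\|D_xPD_x\|$, where $D_x$ has the entry $\lambda_x$ at $x$ and $1$
elsewhere.

By \eqref{eq:comm}, the gap of $P$ is at least $1/(2\HT)$. For $u:=D_xv$,
\[
\|v\|^2-\langle v,D_xPD_xv\rangle_\pi=\cE(u)+(1-\lambda_x^2)\pi_xv(x)^2,
\]
while \eqref{eq:comm} yields $\|v\|^2\le2v(x)^2+4\HT\cE(u)$. Thus
$\RT\le4\Theta$. Conversely, $v\equiv1$ gives
$1/\RT\le2\pi_x(1-\lambda_x)$. For $v(y)=E_y[\tau_x]$ we have
$\cE(u)=E_\pi[\tau_x]\le\|v\|$, so $\RT\ge E_\pi[\tau_x]$. Finally,
$\max_xE_\pi[\tau_x]\ge\HT/2$ by \cite[Lemma 10.2]{LPW}.
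\end{proof}

\subsection{The lamps}

We use Starr's inequality \cite{Starr} (see also \cite{BHP}), applied to even
and odd times separately. For any finite reversible chain $Q$ with invariant
law $\rho$, any $r>1$ and any set $B$, it gives
\begin{equation}\label{eq:Starr}
\big\|\sup_{k\ge0}Q^k1_B\big\|_{L^r(\rho)}\le\frac{2r}{r-1}\,\rho(B)^{1/r}.
\end{equation}
For $u\ge0$ and $K\ge1$ one checks that
\begin{equation}\label{eq:elem}
\begin{gathered}
(\sqrt u-1)^2\le|u-1|\wedge|u-1|^2,\qquad u1_{\{u>4\}}\le4(\sqrt u-1)^2,\\
(u\wedge K-1)^2\le4K(\sqrt u-1)^2.
\end{gathered}
\end{equation}
Consider one lamp and drop the index $x$. Its total variation distance at
time $s$ lies between $\lambda^s/2$ and $\sqrt{p(s)}$, so
\begin{equation}\label{eq:lam}
\lambda^{2s}\le4p(s).
\end{equation}
By reversibility, a density $f$ evolves in $k$ steps into $Q^kf$. If
$f=1+g+b$ with $b\ge0$, then
\begin{equation}\label{eq:split}
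\Hel(Q^kf)\le4\lambda^{2k}\|g\|_2^2+4\|b\|_1\big(1\wedge\sqrt{p(k)}\big).
\end{equation}
Indeed, $Q^kf-1=g'+b'$ with $g':=Q^kg-\rho(g)$ and $b':=Q^kb-\rho(b)$, and
\eqref{eq:elem} bounds $(\sqrt{Q^kf}-1)^2$ by $4g'^2+2|b'|$.

Let $\Sigma(t):=\sum_xp_x(s_x(t))$. The affinity $\rho(\sqrt f)=1-\Hel(f)/2$
is multiplicative over products, so
\begin{equation}\label{eq:prod}
1-e^{-\Sigma(t)/2}\le d^\otimes(t)\le\sqrt{\Sigma(t)}.
\end{equation}
If $t/\Theta\to\infty$ and $\gamma>0$ is fixed, then for large $N$ and all
$x$,
\begin{equation}\label{eq:kx}
k_x:=s_x((1+\gamma)t)-s_x(t)\ge\gamma\pi_xt\ge\tfrac\gamma2s_x(t),
\qquad\lambda_x^{k_x}\le e^{-\gamma t/\Theta}.
\end{equation}

We now show that when $\Sigma(t)$ is bounded, the product chain is kept from
equilibrium only by the event $\cS$ that some lamp is stuck in a tiny set.
Let $\cF_t$ be generated by $X_0,\dots,X_t$ and by the lamp trajectories up
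to their clocks $\ell_x(t)$.

\begin{Lemma}\label{Lem:Stuck}
Suppose that $t/\Theta\to\infty$ and $\Sigma(t)=O(1)$. Fix $\gamma\in(0,1)$
and initial states $Y_0$. Then there are sets $B_x\subset H_x$ and a function
$\chi\ge0$ of the lamps with $\rho(\chi)\to0$, for which the event
$\cS:=\bigcup_x\{\xi_x(s_x(t))\in B_x\}$ has the following properties.

\smallskip\noindent
(a) $\bP(\cS)\le d^\otimes(t)+o(1)$.

\smallskip\noindent
(b) The conditional law of $\xi(s((1+\gamma)t))$ given $\cS^c$ is within
$o(1)/\bP(\cS^c)$ of $\rho$ in total variation.

\smallskip\noindent
(c) For integers $t'\le(1-\gamma)t$, we have
$\bE\big[(\bP(\cS\mid\cF_{t'})-\chi(Y_{t'}))_+\big]\to0$.
\end{Lemma}

\begin{proof}
Let $\eta:=\gamma/4$, $\kappa:=e^{-\gamma t/\Theta}\to0$ and
$p_x:=p_x(s_x(t))\le2$. Let $f_x$ be the density of $\xi_x(s_x(t))$. If
$p_x=0$ take $B_x=\emptyset$; such lamps contribute nothing below. Otherwise
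take
\[
B_x:=\{f_x>K_x\},\qquad K_x:=\kappa^{-1/2}p_x^{-\eta},
\]
noting that $K_x\ge4$ for large $N$. By \eqref{eq:elem},
$\beta_x:=\rho_x(f_x1_{B_x})\le4p_x$, and so
$\rho_x(B_x)\le4\kappa^{1/2}p_x^{1+\eta}$. Set
\[
\chi(\sigma):=\sum_x\sup_{k\ge0}Q_x^k1_{B_x}(\sigma_x).
\]
Then \eqref{eq:Starr} with $r=1+\eta$ gives
$\rho(\chi)\le C\kappa^{1/(2r)}\Sigma(t)\to0$. Since
$\sum_x\rho_x(B_x)\le\rho(\chi)$, this also proves (a).

Given $\cS^c$, the lamps are independent and have densities
$\tilde f_x=f_x1_{B_x^c}/(1-\beta_x)$ at the times $s_x(t)$. By
\eqref{eq:elem},
\[
(1-\beta_x)^2\|\tilde f_x-1\|_2^2=\Var_{\rho_x}(f_x1_{B_x^c})
\le\|f_x1_{B_x^c}-1\|_2^2\le5K_xp_x .
\]
By \eqref{eq:lam} and \eqref{eq:kx}, $\lambda_x^{2k_x}\le\kappa(4p_x)^\eta$.
As $1-\beta_x\ge\bP(\cS^c)$, we get
$\sum_x\Hel(Q_x^{k_x}\tilde f_x)\le C\kappa^{1/2}\Sigma(t)/\bP(\cS^c)^2$,
which proves (b).

For (c), bound $\bP(\cS\mid\cF_{t'})$ by
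$\sum_x\bP(\xi_x(s_x(t))\in B_x\mid\cF_{t'})$. The terms with
$\ell_x(t')\le s_x(t)$ add up to at most $\chi(Y_{t'})$. The remaining terms
have total mean $\sum_x\beta_x\bP(\ell_x(t')>s_x(t))$, which tends to zero by
Lemma \ref{Lem:LLN}.
\end{proof}

\section{Random running times: Proof of Proposition \ref{Prop:Rand}}
\label{Sec:Rand}

We must rule out cancellation between the terms of $f_w:=\sum_jw_jf_j$. In
$L^2$ there is none, because $Q$ is positive semi-definite. We truncate each
$f_j$ at a height adapted to $w([0,j])$, and show that this positivity nearly
survives.

\begin{proof}[Proof of Proposition \ref{Prop:Rand}]
Since $\Hel\le2$, it suffices to prove the bound for any $q\in(0,1]$ with
$\Hel(f_w)\le q$. The constants below depend only on $\eta$. Set
\[
K:=q^{-\eta/2},\quad W_j:=w([0,j])\vee q,\quad b_j:=(f_j-K/W_j)_+,\quad
g_j:=f_j-1-b_j,
\]
so that $0\le1+g_j\le K/W_j$. Note that
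\[
1\le\Lambda:=\sum_j\frac{w_j}{W_j}\le\int_0^1\frac{du}{u\vee q}=1+\log(1/q).
\]

\noindent{\sf Step 1.} We claim that
\begin{equation}\label{eq:bj}
\|b_j\|_1\le Cq/W_j.
\end{equation}
This is clear if $W_j=q$. Otherwise let $B:=\{f_j>K/W_j\}$ and
$z:=W_j\rho(f_j1_B)$, so that $\rho(B)\le z/K$. The function
$\phi:=\sup_kQ^k1_B\le1$ satisfies $\rho(f_i\phi)\ge\rho(f_j1_B)$ for all
$i\le j$. By \eqref{eq:elem}, and by \eqref{eq:Starr} with $r=1+\eta/2$,
\[
z\le\rho(f_w\phi)\le4\rho(\phi)+4q\le C(z/K)^{1/r}+4q.
\]
Hence either $z\le8q$, or $z^{r-1}\le C/K=Cq^{r-1}$. In both cases $z\le Cq$,
and \eqref{eq:bj} follows.

\smallskip\noindent{\sf Step 2.} Let $g:=\sum_jw_jg_j$. Then
$0\le1+g\le K\Lambda$, and $\|f_w-1-g\|_1\le Cq\Lambda$ by \eqref{eq:bj}.
Thus $\rho((\sqrt{1+g}-1)^2)\le2q+2\|f_w-1-g\|_1\le Cq\Lambda$, and by
\eqref{eq:elem},
\begin{equation}\label{eq:g}
\|g\|_2^2\le CK\Lambda^2q.
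\end{equation}
For $i\le j$ we have $g_j=Q^{j-i}g_i+Q^{j-i}b_i-b_j$. Since
$-1\le g_i\le K/W_i$ and $b_i,b_j\ge0$,
\begin{equation}\label{eq:gram}
\langle g_i,g_j\rangle\ge\langle g_i,Q^{j-i}g_i\rangle-\|b_i\|_1
-\frac K{W_i}\|b_j\|_1
\ge\langle g_i,Q^{j-i}g_i\rangle-\frac{CKq}{W_iW_j}.
\end{equation}
The spectrum of $Q$ lies in $[0,1]$. So $\langle g_i,Q^{j-i}g_i\rangle$ is
non-negative, and it is at least $\|Q^{s-i}g_i\|_2^2$ when $j\le s$. The set
$J:=\{i\le s\mid w([0,i])\ge\frac14\}$ has $w(J)\ge\frac14$. Sum
\eqref{eq:gram} over all pairs, with weights $w_iw_j$, and use \eqref{eq:g}
to get
\[
\tfrac1{16}\min_{i\in J}\|Q^{s-i}g_i\|_2^2\le CK\Lambda^2q\le Cq^{1-\eta}.
\]
For a minimizing $i$ we have $f_s=1+Q^{s-i}g_i+Q^{s-i}b_i$, with
$\|b_i\|_1\le Cq$ by \eqref{eq:bj}. Now apply \eqref{eq:split}.
\end{proof}

\section{Local times: Proof of Proposition \ref{Prop:Blow}}\label{Sec:Loc}

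We follow, along the walk, the conditional expectation of the test that
defines $\bar\varphi$. By exchangeability of excursions, once it is at least
$u$ it needs a time of order $t/\log(6/u)$ to halve (Lemma
\ref{Lem:Persist}). It may still collapse in a single step. We then replace
that step by a detour with the same endpoints, which loses only a factor of
two (Lemma \ref{Lem:Detour}). Since the harmonic series diverges, a bounded
number of detours suffices. The clocks do not depend on the order of the
visits, so all detours may be added after time $t_1$. Lemma \ref{Lem:Max}
bounds the cost of not knowing their endpoints.

Fix $o\in V$ and an integer $t\ge\HT$, and put $\beta:=e^{-1/t}$. For a path
$\gamma=(\gamma_0,\dots,\gamma_k)$ of length $|\gamma|=k\ge1$, let
\[
P(\gamma):=\prod_{i<k}P(\gamma_i,\gamma_{i+1}),\qquad
\ell^\circ(\gamma):=2\sum_{0<i<k}e_{\gamma_i},\qquad
\ell(\gamma):=e_{\gamma_0}+\ell^\circ(\gamma)+e_{\gamma_k}.
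\]
Replacing one step of the walk by a path $\gamma$ with the same endpoints
adds $\ell^\circ(\gamma)$ to the clocks. For bounded measurable $F\ge0$ on
$\Omega$, define
\[
R_xF:=\frac1{t\pi_o}\sum_{\gamma:x\to o}\beta^{|\gamma|}P(\gamma)\,
F\circ\theta^{\ell^\circ(\gamma)},\qquad
\cM F:=\max_{x\in V}R_xF,\qquad
\cK F:=\cM\big((\cM F)\circ\theta^{2e_o}\big).
\]
The sum runs over all paths of positive length from $x$ to $o$.

\begin{Lemma}\label{Lem:Max}
In $L^2(\bP_\rho)$ we have $\|\cM F\|\le6\|F\|$, and hence
$\|\cK F\|\le36\|F\|$.
\end{Lemma}

\begin{proof}
Let $v(x):=R_xF$. By Lemma \ref{Lem:LLN} and summation by parts,
\[
\sum_{k\ge0}\beta^kP^k(o,o)\le\pi_o\Big(\frac1{1-\beta}+\HT\Big)\le3\pi_ot.
\]
The shifts are isometries, so $\|v(o)\|\le3\|F\|$. Decomposing according to
the first step gives
\[
v=\beta Pw,\qquad
w(y):=v(y)\circ\theta^{2e_y}+\frac{1_{\{y=o\}}}{t\pi_o}\,F.
\]
Taking the norms of $v$ and $w$ in $L^2(\bP_\rho\otimes\pi)$ and using
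\eqref{eq:comm}, we find
\[
\|w\|^2-\|v\|^2\le\frac2t\|v(o)\|\,\|F\|+\frac{\|F\|^2}{t^2\pi_o}
\le\frac8t\|F\|^2.
\]
The spectrum of $P$ lies in $[0,1]$, where $z^2(1-z)\le\frac12(1-z^2)$.
Therefore
\[
\int\cE(v)\,d\bP_\rho\le\tfrac12(\|w\|^2-\|Pw\|^2)
\le\tfrac12(\|w\|^2-\|v\|^2)\le\frac4t\|F\|^2.
\]
By \eqref{eq:comm}, $\cM F\le v(o)+\sqrt{2\HT\cE(v)}$ at each point of
$\Omega$. Thus $\|\cM F\|\le(3+\sqrt8)\|F\|$.
\end{proof}

Now fix $\delta$, $\varphi$ and $\xi$. Write $|a|:=\frac12\sum_xa_x$, so that
$|\ell(s)|=s$. When $|a|$ is an integer not exceeding $(1-\delta)t$, set
\[
h(a,x):=E_x[Z_a],\qquad
Z_a:=\frac1{\sharp I}\sum_{s\in I}
\varphi\big(\xi(a+\ell(s-|a|)),X_{s-|a|}\big).
\]
Thus $h(0,x)=\bar\varphi(\xi,x)$. Call $a$ \emph{admissible} if moreover
$|a|\le(1-2\delta)t$. In that case, by the Markov property,
\begin{equation}\label{eq:mart}
E_x[Z_a\mid X_0,\dots,X_s]=h(a+\ell(s),X_s),\qquad\forall s\le\delta t.
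\end{equation}
For $u\in(0,1]$ let $m(u):=\lceil128\log(6/u)\rceil$.

\begin{Lemma}\label{Lem:Persist}
Suppose that $t/\HT$ is large enough in terms of $u$ and $\delta$ only. If
$a$ is admissible and $h(a,x)\ge u$, then
\[
P_x\Big(h(a+\ell(s),X_s)\ge\tfrac12h(a,x)\ \text{ for all }\
s\le\frac{\delta t}{4m(u)}\Big)\ge\frac23.
\]
\end{Lemma}

\begin{proof}
Write $m:=m(u)$ and $h_0:=h(a,x)$. Cut the walk into consecutive blocks
$\omega_1,\dots,\omega_m$, each made of $\lfloor\pi_x\delta t/(2m)\rfloor$
excursions from $x$, followed by the rest of the path. The blocks are i.i.d.
Let $\mathcal G$ be the event that all their lengths lie in
$[\delta t/(4m),\delta t/m]$. By Lemma \ref{Lem:LLN},
$P_x(\mathcal G^c)\le u/12$ once $t/\HT$ is large.

Call a block \emph{bad} if, when it is viewed as a path starting at time
zero, $h(a+\ell(s),X_s)<h_0/2$ at one of its times $s\le\delta t/(4m)$. Let
$p$ be the probability that a block is bad, and let $\nu$ be the number of
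bad blocks. It suffices to prove that $p\le\frac14$, so assume $p>0$.

Optional stopping in \eqref{eq:mart} gives
$E_x[Z_a;\omega_1\text{ is bad}]\le ph_0/2$. On $\mathcal G$ all blocks end
by time $\delta t$, while $Z_a$ depends only on the pairs $(\ell(k),X_k)$
with $k\ge\delta t$. Hence $Z':=Z_a1_{\mathcal G}$ is invariant under
permutations of the blocks, and so $E_x[Z'\nu]\le mph_0/2$. By Markov's
inequality and Chernoff's bound for the binomial variable $\nu$,
\[
h_0-\frac u{12}\le E_x[Z']\le E_x\big[Z';\nu\ge\tfrac34mp\big]
+P_x\big(\nu<\tfrac34mp\big)\le\frac23h_0+e^{-mp/32}.
\]
Thus $e^{-mp/32}\ge u/6$, which yields $p\le\frac14$.
\end{proof}

\begin{Lemma}\label{Lem:Detour}
Let $0<\alpha\le\delta/(16m(u))$, and suppose that $t/\HT$ is large enough in
terms of $u$, $\delta$ and $\alpha$ only. Let $a$ be admissible,
$h(a,x)\ge u$ and $y\in V$. Then there is a random path $\gamma$ from $x$ to
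$y$ such that, almost surely, $|\gamma|\le4\alpha t$ and
$h(a+\ell(\gamma),y)\ge\frac12h(a,x)$, and such that
\begin{equation}\label{eq:detour}
E\big[F(\theta^{\ell^\circ(\gamma)}\xi')\big]\le24\alpha^{-2}\,\cK F(\xi'),
\qquad\forall F\ge0,\ \xi'\in\Omega.
\end{equation}
\end{Lemma}

\begin{proof}
Take independent $k_1$ and $k_2$, uniform on
$\{1,\dots,\lfloor\alpha t\pi_o\rfloor\}$ and on
$\{1,\dots,\lfloor\alpha t\pi_y\rfloor\}$. Run a walk from $x$ until its
$k_1$-th visit to $o$ at a positive time, and then until its $k_2$-th
subsequent visit to $y$. Denote the two legs by $\gamma^1,\gamma^2$ and their
concatenation by $\gamma$. By Lemma \ref{Lem:LLN}, each leg has length at
most $2\alpha t$ with probability at least $\frac{11}{12}$. Together with
Lemma \ref{Lem:Persist}, this shows that the first two required properties
hold with probability at least $\frac12$. We condition on this event.

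A given pair of legs then has probability at most
\[
\frac{2P(\gamma^1)P(\gamma^2)}
{\lfloor\alpha t\pi_o\rfloor\lfloor\alpha t\pi_y\rfloor}
\le\frac{8e}{\alpha^2}\cdot
\frac{\beta^{|\gamma^1|}P(\gamma^1)}{t\pi_o}\cdot
\frac{\beta^{|\gamma^2|}P(\check\gamma^2)}{t\pi_o},
\]
where $\check\gamma^2$ is the reversed path, from $y$ to $o$. Here we used
$|\gamma|\le t$ and $\pi_oP(\gamma^2)=\pi_yP(\check\gamma^2)$. Since
$\ell^\circ(\gamma)=\ell^\circ(\gamma^1)+2e_o+\ell^\circ(\check\gamma^2)$,
the left side of \eqref{eq:detour} is at most
$8e\alpha^{-2}R_x((R_yF)\circ\theta^{2e_o})(\xi')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Blow}]
{\sf Step 1: the test.} Let $u_i:=2^{-i}\epsilon$. As
$\sum_j1/m(u_{2j})=\infty$, there is $J=J(\epsilon,\delta)\ge1$ such that
i.i.d.\ Bernoulli$(\frac23)$ variables $\zeta_j$ satisfy
\begin{equation}\label{eq:J}
{\rm Prob}\Big(\sum_{j=0}^J\frac{\delta\,\zeta_j}{4m(u_{2j})}\le1\Big)
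\le\epsilon.
\end{equation}
Set $\alpha:=\frac\delta{4J}\wedge\frac\delta{16m(u_{2J})}$ and
$U_x(\xi):=\frac1{t+1}\sum_{k=0}^tE_x[\varphi(\xi(\ell(k)),X_k)]$. Define
\[
\Psi(\xi,x):=1\wedge\frac2{\delta u_{2J+1}}\sum_{j=0}^J
(24\alpha^{-2})^j\,(\cK^jU_x)(\xi).
\]
By Jensen's inequality and stationarity,
$\sum_x\pi_x\|U_x\|^2\le\|\varphi\|^2_{L^2(\pi^*)}$. The bound on the
integral of $\Psi$ thus follows from Lemma \ref{Lem:Max}. Since
$\sharp I\ge\delta t$, we also have
\begin{equation}\label{eq:hU}
h(a,x)\le\tfrac2\delta\,U_x(\theta^a\xi).
\end{equation}

\noindent{\sf Step 2: repairing the walk.} Assume that $h(0,x)\ge\epsilon$
and run $X$ from $x$. We construct $a_0=0,a_1,\dots,a_{t_1}$ so that
$h(a_s,X_s)\ge u_{2j+1}$ whenever $j$ repairs have been made by time $s$.
Suppose this holds at some $s<t_1$, and let $a':=a_s+e_{X_s}+e_{X_{s+1}}$.
\begin{itemize}
\item If $h(a',X_{s+1})\ge u_{2j+1}$, put $a_{s+1}:=a'$.
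\item If not, and $j<J$, make a repair. Using fresh randomness, sample the
path $\gamma$ of Lemma \ref{Lem:Detour} for $(a_s,X_s)$, $y=X_{s+1}$ and
$u=u_{2J}$. Put $a_{s+1}:=a'+\ell^\circ(\gamma)$. Then
$h(a_{s+1},X_{s+1})\ge u_{2j+2}$.
\item If not, and $j=J$, stop and declare failure.
\end{itemize}
Every $a_s$ is admissible, since $|a_s|\le t_1+4J\alpha t\le(1-2\delta)t$.

Call stage $j$ the period which starts after the $j$-th repair, or at time
zero if $j=0$, and ends with the next repair or with failure. At its start,
$h\ge u_{2j}$. By Lemma \ref{Lem:Persist}, given the past, stage $j$ ends
within $\delta t/(4m(u_{2j}))$ steps with probability at most $\frac13$.
Failure requires the stages $0,\dots,J$ all to end by time $t_1\le t$. By
\eqref{eq:J}, it has probability at most $\epsilon$.

\smallskip\noindent{\sf Step 3: averaging over the detours.} Condition on
$X$, and write $\xi':=\theta^{\ell(t_1)}\xi$ and $z:=X_{t_1}$. Let $\Delta_j$
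be the sum of $\ell^\circ(\gamma)$ over the first $j$ repairs. Given $X$ and
the earlier detours, each detour satisfies \eqref{eq:detour}. Integrating
them out from the last to the first, we get
\[
E\big[U_z(\theta^{\Delta_j}\xi');\text{ at least $j$ repairs}\bigm|X\big]
\le(24\alpha^{-2})^j(\cK^jU_z)(\xi').
\]
If the construction succeeds with exactly $j$ repairs, then
$a_{t_1}=\ell(t_1)+\Delta_j$, and \eqref{eq:hU} gives
$U_z(\theta^{\Delta_j}\xi')\ge\delta u_{2J+1}/2$. Summing over $j$, we see
that the conditional probability of success given $X$ is at most
$\Psi(\xi',z)$. By Step 2, $E_x[\Psi(\xi',z)]\ge1-\epsilon$. All the lower
bounds imposed on $t/\HT$ depend only on $\epsilon$ and $\delta$.
\end{proof}

\section{Lamplighter mixing: Theorems \ref{Thm:Main} and \ref{Thm:Cutoff}}
\label{Sec:Mix}

Both $d$ and $d^\otimes$ are non-increasing. In proving Theorem
\ref{Thm:Main} we may therefore take $\delta$ small and $t$ an integer. We
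may also pass to subsequences.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(a)]
Let $\delta\le1$, $t_1:=(1+\frac\delta3)t$ and
$t_2:=(1+\frac{2\delta}3)t$. We may assume that $\Sigma(t_2)$ either is
bounded or tends to infinity.

In the first case, start the lamps from a configuration that attains
$d^\otimes((1+\delta)t)$. Apply Lemma \ref{Lem:Stuck} at time $t_2$ with
$\gamma=\delta/6$. By its part (b), $d^\otimes((1+\delta)t)\le\bP(\cS)+o(1)$.
By its part (c), $\bE[1\wedge\chi(Y_t)]\ge\bP(\cS)-o(1)$. Since
$\rho(\chi)\to0$, the claim follows.

In the second case we show that $d(t)\to1$. We use tests between convex sets
of laws, in the manner of Le Cam \cite[Chapter 16]{LeCam}. Start lamp $x$
from a state that attains $p_x:=p_x(s_x(t_2))$, and let $f_{x,j}$ be its
density after $j$ steps. Consider the compact convex set of mixtures
$\sum_{j\le2t}w_jf_{x,j}$ with $w([0,s_x(t_1)])\ge\frac12$. Let $f_x^*$
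maximize $\rho_x(\sqrt f)$ over this set, and let $q_x:=\Hel(f_x^*)$.

Put $\eta:=\delta/12$. For large $N$ we have
$s_x(t_2)-s_x(t_1)\ge\eta s_x(t_2)$. So Proposition \ref{Prop:Rand} and
\eqref{eq:lam} give $p_x\le C_\eta(q_x+q_x^{1-\eta}(4p_x)^\eta)$. Hence
$p_x\le Cq_x$, and $\sum_xq_x\to\infty$.

The square root has infinite slope at zero, so the support of $f_x^*$
contains that of each $f_{x,j}$ with $j\le2t$. Let
$\alpha_x(j):=\rho_x(f_{x,j}/\sqrt{f_x^*})$, integrating over this support.
Differentiate at $f_x^*$ in the direction of $\frac12(f_{x,i}+f_{x,j})$ to
get
\[
\alpha_x(i)+\alpha_x(j)\le2\rho_x(\sqrt{f_x^*})=2-q_x,\qquad
\forall i\le s_x(t_1)\wedge2t,\ j\le2t.
\]
Define $r_x$ by $1-r_x:=\max\{\alpha_x(i)\mid i\le s_x(t_1)\wedge2t\}$. Then
$r_x\ge q_x/2$, and $\alpha_x(j)\le1+r_x$ for all $j\le2t$.

Consider $Z(\sigma):=\prod_x\sqrt{f_x^*(\sigma_x)}$. On the one hand,
$\rho(Z>1)\le\rho(Z)=\prod_x(1-q_x/2)\to0$. On the other hand, since
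$\ell_x(t)\le2t$,
\[
\bP(Z(Y_t)\le1\mid X)\le\prod_x\alpha_x(\ell_x(t))
\le\exp\Big(-\sum_xr_x+2\sum_xr_x1_{\{\ell_x(t)>s_x(t_1)\}}\Big).
\]
By Lemma \ref{Lem:LLN}, the last sum has mean $o(\sum_xr_x)$. So the right
side tends to zero in probability, and $d(t)\to1$.
\end{proof}

\subsection{The upper bound}

Proposition \ref{Prop:Blow} deals with the randomness of the walker. The next
lemma deals with that of the lamps. It allows many lamps to be far from
equilibrium because their clocks are slow, and uses only that each given
clock is unlikely to be slow.

\begin{Lemma}\label{Lem:Var}
Fix $\delta\in(0,\frac14)$ and suppose that $t/\Theta\to\infty$. Let
$\tilde\bP$ be a law on $\Omega$ under which the $\xi_x$ are independent, and
each is a stationary $Q_x$-chain from time $s_x((1-2\delta)t)$ on. Then
$\Var_{\tilde\bP}(\bar\varphi(\xi,x_0))\to0$, uniformly in $x_0$ and in the
function $\varphi$ of Proposition \ref{Prop:Blow}.
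\end{Lemma}

\begin{proof}
Let $(a,y):=(\ell(s),X_s)$, with $X_0=x_0$ and $s$ uniform in $I$. Let
$F(\xi):=\varphi(\xi(a),y)$, so that $\bar\varphi(\cdot,x_0)=E[F]$, the mean
being over $(a,y)$. Let $F=\sum_{A\subseteq V}F_A$ be the orthogonal
decomposition of $F$ with respect to the independent variables $\xi_x$ (see
\cite{ES}). Thus $F_A$ is a function of $(\xi_x(a_x))_{x\in A}$ which is
centered in each of these variables, and $\sum_A\|F_A\|^2\le1$ in
$L^2(\tilde\bP)$.

Let $(a',y',F')$ be an independent copy of $(a,y,F)$. For $x\in A$,
conditioning on the other lamps gives
$|\langle F_A,F'_A\rangle|\le\kappa_x\|F_A\|\,\|F'_A\|$. Here
$\kappa_x:=\lambda_x^{|a_x-a_x'|}$ if
$a_x\wedge a_x'\ge s_x((1-2\delta)t)$, and $\kappa_x:=1$ otherwise. By the
Cauchy--Schwarz inequality,
\[
\Var_{\tilde\bP}(E[F])=\sum_{A\ne\emptyset}E\langle F_A,F'_A\rangle
\le\max_xE[\kappa_x^2]^{1/2}\sum_AE\|F_A\|^2\le\max_xE[\kappa_x^2]^{1/2}.
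\]
By Lemma \ref{Lem:LLN}, uniformly in $x$, the pair $(a_x,a_x')/(2\pi_xt)$
converges in law to two independent uniform variables on $[1-\delta,1]$. Also
$\lambda_x^{\eta\pi_xt}\le e^{-\eta t/\Theta}\to0$ for each $\eta>0$. Hence
$\max_xE[\kappa_x^2]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(b)]
After renaming $t$ and $\delta$, it suffices to prove the following. Let
$\delta\in(0,\frac14)$ and $t_1:=\lfloor(1-3\delta)t\rfloor$. If for some
$\epsilon>0$ and all $N$,
\begin{equation}\label{eq:gap}
d((1+\delta)t)\ge d^\otimes(t_1)+4\epsilon,
\end{equation}
then $d(t_1)\to1$. Since $\epsilon$ may be decreased, it is enough to show
that $d(t_1)\ge1-\epsilon-o(1)$. Start $Y$ from a state $(\sigma,x_0)$ that
attains $d((1+\delta)t)$.

\smallskip\noindent{\sf Step 1: a test of small mean.} Let
$K:=e^{\delta t/\RT}$, which diverges by Lemma \ref{Lem:Rel}. Let $B$ be the
set where the density of $Y_t$ with respect to $\pi^*$ exceeds $K$. The
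restriction of this density to $B^c$ has $L^2$-norm at most $\sqrt K$. Hence
\[
d((1+\delta)t)\le\bP(Y_t\in B)+\sqrt K\,e^{-\lfloor\delta t\rfloor/\RT}
=\bP(Y_t\in B)+o(1).
\]
Let $\varphi(y):=\sup_k\bP_y(Y_k\in B)$. By \eqref{eq:Starr},
$\|\varphi\|_{L^2(\pi^*)}\le4K^{-1/2}\to0$. Moreover
$\bE[\varphi(Y_s)]\ge\bP(Y_t\in B)$ for all $s\le t$. Writing
$\bar\varphi:=\bar\varphi(\xi,x_0)$, we get for large $N$ that
\begin{equation}\label{eq:mean}
\bE[\bar\varphi]\ge d^\otimes(t_1)+3\epsilon.
\end{equation}

\noindent{\sf Step 2: the lamps.} By \eqref{eq:gap} and \eqref{eq:prod},
$\Sigma(t_1)$ is bounded. So Lemma \ref{Lem:Stuck} applies at time
$t_2:=(1-\frac52\delta)t$ with $\gamma=\delta/2$. Note that
$t_1\le(1-\gamma)t_2$ and $(1+\gamma)t_2\le(1-2\delta)t$. By part (a) of that
lemma and \eqref{eq:mean}, $\bE[\bar\varphi;\cS^c]\ge2\epsilon$ for large
$N$. In particular $\bP(\cS^c)\ge2\epsilon$.

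Given $\cS^c$, the lamps are independent, and lamp $x$ evolves by $Q_x$ after
time $s_x(t_2)$. Change its law at time $s_x((1+\gamma)t_2)$ to $\rho_x$.
Keep its later transitions, and keep the conditional law of its past given
its state at that time (chosen arbitrarily where undefined). This yields a
law $\tilde\bP$ as in Lemma \ref{Lem:Var}. By Lemma \ref{Lem:Stuck}(b),
$\tilde\bP$ is within $o(1)$ of the conditional law of $\xi$ given $\cS^c$.
Under $\tilde\bP$, the variable $\bar\varphi$ thus has mean at least
$2\epsilon-o(1)$ and vanishing variance. We conclude that
\begin{equation}\label{eq:conc}
\bP(\cS^c\cap\{\bar\varphi<\epsilon\})\to0.
\end{equation}

\noindent{\sf Step 3: the walker.} Take $\Psi$ from Proposition
\ref{Prop:Blow} and write $\Psi_1:=\Psi(\theta^{\ell(t_1)}\xi,X_{t_1})$. As
$X$ and $\xi$ are independent, that proposition and \eqref{eq:conc} give
$\bE[1-\Psi_1;\cS^c]\le\epsilon+o(1)$. Let $\psi(\sigma',x)$ be the mean of
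$\Psi(\cdot,x)$ for lamps started from $\sigma'$. Then $\pi^*(\psi)\to0$, and
$\psi(Y_{t_1})=\bE[\Psi_1\mid\cF_{t_1}]$ by the Markov property of the lamps.
Consequently
\[
1-\psi(Y_{t_1})-\chi(Y_{t_1})\le\bE[(1-\Psi_1)1_{\cS^c}\mid\cF_{t_1}]
+\big(\bP(\cS\mid\cF_{t_1})-\chi(Y_{t_1})\big)_+ .
\]
The right side is non-negative, and by Lemma \ref{Lem:Stuck}(c) its mean is
at most $\epsilon+o(1)$. So the test $1\wedge(\psi+\chi)$ has mean at least
$1-\epsilon-o(1)$ at $Y_{t_1}$, and mean $o(1)$ under $\pi^*$.
\end{proof}

\subsection{The criterion for cutoff}

\begin{proof}[Proof of Theorem \ref{Thm:Cutoff}]
(a) The bounds on $\RT$ are Lemma \ref{Lem:Rel}. We first show that, with an
absolute constant $C$,
\begin{equation}\label{eq:order}
\CT/12\le\MT\le C(\CT+\PT).
\end{equation}
For the lower bound we argue as in \cite[Theorem 19.2]{LPW}. Start from
$(\sigma,x)$. Since $Q_y^j(\sigma_y,\sigma_y)\ge\rho_y(\sigma_y)$ for all
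$j$, the probability that every lamp differs from its initial state at time
$t$ is at most $P_x(\tau_{\rm cov}\le t)\prod_y(1-\rho_y(\sigma_y))$. So the
separation distance at time $t$ is at least $P_x(\tau_{\rm cov}>t)$. By
\cite[Lemma 19.3]{LPW}, the separation distance at time $6\MT$ is at most
$4d(3\MT)\le\frac12$. Hence $\CT\le12\MT$.

For the upper bound, let $\tau$ be the first positive time by which each $y$
has been visited at least $\frac12\pi_y\tau$ times. The blanket time theorem
\cite[Theorem 1.9]{DLP} states that $\max_xE_x[\tau]\le C\CT$ for every
network. Cut the walk into successive periods of this kind. During any two
consecutive periods it visits the worst starting point for the cover time,
and then covers $V$. Since $\max_xE_x[\tau_{\rm cov}^2]\le2\CT^2$, the
Paley--Zygmund inequality shows that two periods last at least $\CT/2$ with
conditional probability at least $\frac18$. So the mean number of periods
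needed to exceed the length $4\PT$ is at most $C(1+\PT/\CT)$, and their mean
total length is at most $C(\CT+\PT)$. After them $\ell_y\ge s_y(\PT)$ for all
$y$, so that given $X$ the lamps are within $\frac14$ of $\rho$. The walk
itself mixes in time $O(\HT)$ by \cite[Theorem 10.14]{LPW}. Thus
$d(C(\CT+\PT))\le\frac25$ for a large $C$, and submultiplicativity gives
\eqref{eq:order}.

By \eqref{eq:order}, condition \eqref{eq:PC} implies \eqref{eq:PC2}. For the
converse we may assume that $\Theta=o(\CT)$ or $\Theta=o(\PT)$. In the first
case use \eqref{eq:order}. In the second, Theorem \ref{Thm:Main}(a) gives
$d(\PT/4)\ge\frac14-o(1)$, whence $\PT/4\le\MT(\frac18)\le3\MT$ for large
$N$.

\smallskip\noindent
(b) As $\RT\to\infty$, cutoff implies \eqref{eq:PC} by
\cite[Proposition 18.4]{LPW}. Theorem \ref{Thm:Main}(a) then gives the
condition on $\PT(\epsilon)$.

Conversely, assume \eqref{eq:PC}, fix $\epsilon\in(0,\frac12)$ and let
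$t:=\MT(1-\epsilon)$. From any start, the law of $Y_t$ dominates a measure of
mass $\epsilon$ and density at most one. After
$\lceil\RT\log(2/\epsilon)\rceil$ further steps, this measure is within
$\epsilon/2$ of $\epsilon\pi^*$ in $L^1$. The laws from any two starts are
then at distance at most $1-\epsilon/2$. Hence $\MT\le C_\epsilon(t+\RT)$,
and $t/\Theta\to\infty$. By Theorem \ref{Thm:Main}(a) and \eqref{eq:prod},
\begin{equation}\label{eq:known}
\limsup d^\otimes((1+\delta)t)\le1-\epsilon,\qquad
\Sigma((1+\delta)t)=O(1),\qquad\forall\delta>0.
\end{equation}
By Theorem \ref{Thm:Main}(b), cutoff follows once we know, for each such
$\epsilon$, that
\begin{equation}\label{eq:need}
d^\otimes((1+\delta)t)\to0,\qquad\forall\delta>0.
\end{equation}
The condition in (b) gives $\PT(\epsilon')\le(1+o(1))t$ for all
$\epsilon'<\epsilon$, which is \eqref{eq:need}.

\smallskip\noindent
(c) Assume \eqref{eq:PC2}. If the product chains have cutoff, then
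\eqref{eq:known} implies \eqref{eq:need}. If $\PT=o(\CT)$, then $\PT=o(t)$ by
\eqref{eq:order}, and \eqref{eq:need} holds by submultiplicativity.
\end{proof}

\subsection{Proof of Corollaries \ref{Cor:Reg}, \ref{Cor:Tame} and
\ref{Cor:Frac}}\label{Subsec:Ex}

Suppose first that the lamps are identical and $\pi_x\asymp1/n$. By
\eqref{eq:lam} and \eqref{eq:prod}, $\PT\ge cn\log n/(1-\lambda)$ when
$\lambda\ge\frac12$. When $\lambda<\frac12$, we have $\Theta\le5\HT$ by
\eqref{eq:comm}. So in this setting \eqref{eq:PC2} is equivalent to
\begin{equation}\label{eq:PC3}
\HT=o(\CT+\PT).
\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor:Reg}]
By \eqref{eq:prod}, one lamp is within $n^{-1/2}$ of equilibrium after
$\lfloor2\PT/n\rfloor$ steps. By submultiplicativity,
$nt_H/6\le\PT\le nt_H$ for large $n$. Thus \eqref{eq:reg} is the product
condition, which is necessary for pre-cutoff \cite[Proposition 18.4]{LPW}.
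Assume it. Take $t$ as in \eqref{eq:known}, $\delta\in(0,1)$ and
$s:=s_x((1+\delta)t)\to\infty$. Then $p:=p(s)=O(1/n)$.

\smallskip\noindent
(a) Let $f_s$ be the density of a lamp after $s$ steps, from any start. As in
\cite{Lac}, we split it into a bounded and a small part. Using
\eqref{eq:split} with $b=(f_s-4)_+$ and $k=s$, together with \eqref{eq:elem}
and \eqref{eq:lam}, we get $p(2s)\le Cp^{3/2}=o(1/n)$. Hence
$d^\otimes(2(1+\delta)t)\to0$, and Theorem \ref{Thm:Main}(b) gives the ratio
two.

\smallskip\noindent
(b) Let $k:=\lceil\delta s\rceil\le s$. To get \eqref{eq:need}, it suffices
to show that
\begin{equation}\label{eq:central}
p(s+2k)\le C_\delta\,p^{1+\delta/2}.
\end{equation}
We may assume $0<p\le1$, and start the lamp at the identity. Let
$K:=4p^{-\delta/2}$ and $B:=\{f_s>K\}$, so that $\rho(f_s1_B)\le4p$. Let
$Z_1,\dots,Z_{s+k}$ be the steps of the lamp. For each of the $M$ subsets $J$
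of $\{1,\dots,s+k\}$ of size $s$, let $Z_J$ be the ordered product of the
steps in $J$, and $F_J:=1+p^{-1}1_B(Z_J)$. Each index lies in $m:=Ms/(s+k)$
of these sets, so Finner's inequality \cite{Fin} gives
\[
\bE\Big[\prod_JF_J^{1/m}\Big]\le\prod_J\bE[F_J]^{1/m}\le5^{(s+k)/s}\le25.
\]
Define $\eta>0$ by $(1-\eta)(1+\delta)=1+\delta/2$. Let $\mathcal A$ be the
event that $Z_J\in B$ for at least $(1-\eta)M$ sets $J$. By Markov's
inequality, $\bP(\mathcal A)\le25p^{1+\delta/2}$.

By conjugacy invariance, for each $J$ we can write
$Z_1\cdots Z_{s+k}=Z_JZ'$ with $Z'$ independent of $Z_J$. So the law of the
full product on the event $\{Z_J\notin B\}$ has density at most $K$. Since
$1_{\mathcal A^c}\le(\eta M)^{-1}\sum_J1_{\{Z_J\notin B\}}$, its law on
$\mathcal A^c$ has density at most $K/\eta$. Thus $b:=(f_{s+k}-K/\eta)_+$ has
$\|b\|_1\le\bP(\mathcal A)$, while $g:=f_{s+k}-1-b$ has
$\|g\|_2^2\le4Kp/\eta$ by \eqref{eq:elem}. As $\lambda^{2k}\le(4p)^\delta$ by
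\eqref{eq:lam}, the bound \eqref{eq:split} yields \eqref{eq:central}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Tame}]
If $t/\Theta\to\infty$, then \eqref{eq:tame}, \eqref{eq:lam} and
\eqref{eq:kx} give
$\Sigma((1+\gamma)t)\le4C_0e^{-2\gamma t/\Theta}\Sigma(t)$. So
\eqref{eq:known} implies \eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Frac}]
Here $\pi_x\asymp1/n$ and $n\asymp R^{d_f}$. By Corollary \ref{Cor:Tame},
cutoff is equivalent to \eqref{eq:PC3}. By \eqref{eq:tame} and
\eqref{eq:prod} we have $\PT\le Cnr\log n$, and we saw the matching lower
bound for $r\ge2$.

\smallskip\noindent
(a) By \cite[Proposition 1.5, Corollary 3.8]{DKN} and the commute time
identity, $\HT\asymp\CT\asymp R^{d_w}$. So \eqref{eq:PC3} holds if and only
if $R^{d_w}=o(R^{d_f}r\log R)$; note that this forces $r\to\infty$.

\smallskip\noindent
(b) We check that $\HT=o(\CT)$. Recall that
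$E_x[\tau_y]=\Gamma(y,y)-\Gamma(x,y)$, where
$\Gamma(x,y):=\sum_{k\ge0}(P^k(x,y)/\pi_y-1)$. The uniform mixing time of $X$
is at most $CR^{d_w}$ by \cite[Proposition 3.3]{DKN}, so
\[
\Gamma(x,y)=\sum_{k\le CR^{d_w}}P^k(x,y)/\pi_y+O(R^{d_w}).
\]
Sum the heat kernel bounds of \cite[Proposition 3.1]{DKN}, with $x,y$ at
graph distance $D\ge1$. If $d_f>d_w$, this gives $\Gamma(y,y)\asymp n$ and
$|\Gamma(x,y)|\le CnD^{d_w-d_f}$. If $d_f=d_w$, it gives
$\Gamma(y,y)\asymp n\log R$ and $|\Gamma(x,y)|\le Cn(1+\log(R/D))$. In both
cases there is $\eta>0$ such that $E_x[\tau_y]\ge c\HT$ whenever
$D\ge R^{1-\eta}$ and $N$ is large. By the volume growth, there are at least
$cR^{\eta d_f}$ vertices at such mutual distances. Matthews' lower bound
\cite[Proposition 11.4]{LPW} now gives $\CT\ge c'\HT\log R$.
\end{proof}

\end{document}
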